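\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:iet}}
\newtheorem*{thmC}{Theorem \ref{thm:ay}}
\newtheorem*{thmD}{Theorem \ref{thm:tree}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Triangle tiling billiards from one identity]{Triangle Tiling Billiards from One Identity,\\ and a Short Proof of the Tree Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Baird-Smith, Davis, Fromm and Iyer on light rays in triangle tilings. In complex coordinates, refraction is a single multiplicative identity. It shows at once that a ray has only one position in each tile, and that the ray is governed by an exchange of three flipped intervals. The same coordinates give an elementary proof of Paris-Romaskevich's theorem that every periodic ray encloses a tree.
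\end{abstract}

\maketitle

\section{Introduction}

Apply an affine map to the tiling of the plane by equilateral triangles; the result is called a \emph{triangle tiling}. A \emph{tiling billiards} trajectory runs straight within each tile. On reaching an edge it passes into the next tile, along the mirror image in that edge of the line on which it arrived. It stops if it meets a vertex.

The main theorem of Baird-Smith, Davis, Fromm and Iyer \cite{BDFI} is the following.

\begin{thmA}
All visits of a trajectory to a given tile follow the same oriented segment.
\end{thmA}

Our proof is to write down a conserved quantity. Let $z_1,z_2,z_3$ be the vertices of one tile, placed on the unit circle. Every tile has circumcenter $n_1z_1+n_2z_2+n_3z_3$ for a canonical triple of integers. The conserved quantity is made from the trajectory's chord in the circumcircle and the \emph{product} $z_1^{n_1}z_2^{n_2}z_3^{n_3}$. Its conservation is the identity of Lemma \ref{lem:identity}. Taking arguments in that identity gives the interval exchange transformation (IET) of \cite{BDFI}:

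\begin{thmB}
Let the tiles have angles $\alpha,\beta,\gamma$. The angle $\tau$ subtended by a trajectory's chord is constant. From tile to tile, the front end of the chord moves by flipping three arcs of lengths $2\gamma,2\alpha,2\beta$ and then rotating by $\tau$.
\end{thmB}

One choice of parameters produces a classical map:

\begin{thmC}
Let $a$ be the real root of $a+a^2+a^3=1$. For the angles $\pi(1-a^j)/2$, $j=1,2,3$, and $\tau=\pi$, the square of this IET is the Arnoux-Yoccoz IET, up to scale and choice of origin.
\end{thmC}

The last of the four results announced in \cite{BDFI} concerns the vertices and edges inside a periodic trajectory. It is proved there for obtuse tiles, and the general case, the \emph{Tree Conjecture}, was settled by Paris-Romaskevich \cite{PR19}. We prove both together.

\begin{thmD}
The vertices and edges enclosed by a periodic trajectory form a tree. If the tiles are obtuse or right, this tree is a path.
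\end{thmD}

No result from the literature on tiling billiards is used in the proofs.

\subsection{Background and earlier proofs}

Tiling billiards on triangle tilings was introduced in \cite{DDRS}. In \cite{BDFI}, Theorem \ref{thm:main} is proved by folding the tiles into a common circle, sorting pairs of crossings into six moves, deciding which sequences of moves close up, and adding up their turning angles. A separate geometric argument gives the IET.

The simplest earlier proof that we know is that of Paris-Romaskevich \cite{PR19}; see also \cite[\S 2]{PR21}. It first shows, from an angle condition at each vertex, that folding along a path of tiles gives a map of the whole plane that is independent of the path. It then observes that a trajectory folds into a line. That method has the merit of applying to all locally foldable tilings. For triangle tilings, our formula removes its local-to-global step: we construct no folding map and study no closed paths of tiles. The same formula is also the IET.

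The saving is larger for Theorem \ref{thm:tree}. The proof in \cite{PR19} introduces foliations by trajectories and reduces the problem to a Bounded Flower Conjecture about their singular leaves. It uses the theorem that all periods have the form $4n+2$, which is obtained there by renormalization (an earlier approach is in \cite{HP}). Here the Tree Conjecture comes from one induction on finite graphs, and the $4n+2$ theorem is a consequence.

\subsection{Acknowledgments}

Several ideas below are borrowed. Extending a segment to a chord of the circumcircle is due to \cite{BDFI}, and our conserved quantity is their folded chord, written in closed form. That lattice translations correspond to rotations of the circle is seen in \cite{BDFI} and \cite[\S 3]{PR21}. Indexing by $\Z^3$ is the usual lift of a rhombus tiling, and our products are analogous to the discrete exponentials on isoradial graphs \cite{K}. Locating the enclosed region on one side of the chord is credited in \cite{BDFI} to Dylan Thurston.

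The induction step in Lemma \ref{lem:slab} is the fully subtractive algorithm, which is also the renormalization of \cite{PR19}. It is a standard tool for deciding when a discrete plane is connected \cite{JT,BJJP,DPV}, and trees are known to arise in that setting \cite{DV}. We use it to keep count of the edges in a finite component.

\section{Tiling billiards in complex coordinates}

\subsection{Tiles and positions}

Identify the plane with $\C$, and scale so that one tile $\Delta$ has its vertices $z_1,z_2,z_3$ on the unit circle. Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$, and for $n\in\Z^3$ write
\[
\Sigma n=n_1+n_2+n_3,\qquad n\cdot z=n_1z_1+n_2z_2+n_3z_3,\qquad z^n=z_1^{n_1}z_2^{n_2}z_3^{n_3}.
\]
The tiles are the translates of $\Delta$ and of its neighbor $z_1+z_2-\Delta$ by the lattice with basis $z_2-z_1$, $z_3-z_1$. So they are the triangles
\[
n\cdot z+\Delta\quad(\Sigma n=0)\qquad\text{and}\qquad n\cdot z-\Delta\quad(\Sigma n=2),
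\]
which we call \emph{positive} and \emph{negative}. A tile determines its \emph{index} $n$, because $z_2-z_1$ and $z_3-z_1$ are linearly independent over $\R$.

Write a tile as $o+\ve\Delta$, where $o=n\cdot z$ is its circumcenter and $\ve=\pm1$. Its \emph{side $jk$} joins $o+\ve z_j$ to $o+\ve z_k$. The tile across this side is its image under the half-turn about the midpoint of the side. That tile is $o'-\ve\Delta$, where
\begin{equation}\label{eq:neighbor}
o'=o+\ve(z_j+z_k),\qquad n'=n+\ve(e_j+e_k).
\end{equation}

\begin{definition}
Extend a segment of a trajectory in $o+\ve\Delta$ to a chord of the circumcircle, running from $o+\ve p$ to $o+\ve q$. The pair $(p,q)$ of unit complex numbers is the \emph{position} of the trajectory in that tile.
\end{definition}

\subsection{A trajectory has one position in each tile}

\begin{lemma}\label{lem:identity}
If a trajectory in position $(p,q)$ crosses side $jk$, its next position $(p',q')$ satisfies
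\[
pq'=qp'=z_jz_k .
\]
\end{lemma}

\begin{proof}
The map $o+\ve w\mapsto o'-\ve z_jz_k\overline{w}$ is an orientation-reversing isometry. By \eqref{eq:neighbor} it fixes both ends of the side, so it is the reflection in that side. It takes the old circumcircle to the new one, and by the refraction rule it takes the old chord to the new chord, with back and front exchanged. Hence $p'=z_jz_k\overline{q}$ and $q'=z_jz_k\overline{p}$.
\end{proof}

\begin{theorem}\label{thm:main}
All visits of a trajectory to a given tile follow the same oriented segment.
\end{theorem}

\begin{proof}
To a position $(p,q)$ in the tile with index $n$, assign the pair
\begin{equation}\label{eq:invariant}
(P,Q)=\begin{cases}(z^np,\ z^nq)&\text{if the tile is positive,}\\ (z^n/q,\ z^n/p)&\text{if the tile is negative.}\end{cases}
\end{equation}
If a positive and a negative tile share side $jk$, then by \eqref{eq:neighbor} the value of $z^n$ for the negative tile is $z_jz_k$ times its value for the positive tile. So Lemma \ref{lem:identity} says exactly that $(P,Q)$ does not change when this side is crossed, in either direction. Thus $(P,Q)$ is constant along the trajectory, and in any given tile \eqref{eq:invariant} determines $(p,q)$.
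\end{proof}

\begin{corollary}\label{cor:simple}
A trajectory that visits some tile twice is periodic. A periodic trajectory is a simple closed curve, and crosses each edge at most once per period.
\end{corollary}

\begin{proof}
An oriented segment determines the past and future of a trajectory, which gives the first statement. It also shows that no tile is visited twice within a least period. The single segment in a tile has its ends on different sides, so no edge is crossed twice, and the curve is simple.
\end{proof}

In particular, an infinite trajectory that is not periodic eventually leaves every bounded set.

\section{From the identity to interval exchange transformations}

\subsection{The tiling billiards IET}

From now on, let $z_1,z_2,z_3$ be in counterclockwise order, and let the angles of $\Delta$ at these vertices be $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\beta,\gamma)$, with $\alpha\le\beta\le\gamma$. Read subscripts modulo $3$. After a rotation, the inscribed angle theorem gives $z_j=e^{i\theta_j}$ with
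\[
\theta_1=0,\qquad \theta_2=2\gamma,\qquad \theta_3=2\gamma+2\alpha .
\]
The counterclockwise arc $(\theta_j,\theta_{j+1})$ of $\R/2\pi\Z$ has length $2\alpha_{j+2}$.

\begin{definition}
For a position $(p,q)$, define $X,\tau\in\R/2\pi\Z$ by $q=e^{iX}$ and $q/p=e^{i\tau}$.
\end{definition}

These are the parameters of \cite{BDFI}: they are the counterclockwise angles to the front end of the chord, measured from the vertex with angle $\alpha$ and from the back end of the chord respectively.

\begin{theorem}\label{thm:iet}
When a trajectory enters the next tile, $\tau$ is unchanged and $X$ is replaced by
\[
f(X)=\theta_j+\theta_{j+1}-X+\tau\qquad\text{for }X\in(\theta_j,\theta_{j+1}).
\]
That is, $f$ flips each of the three arcs onto itself and then rotates by $\tau$.
\end{theorem}

\begin{proof}
After leaving the tile through a side, the chord ends on the arc cut off by that side. So if $X\in(\theta_j,\theta_{j+1})$, the side crossed is the one with subscripts $j,j+1$. Lemma \ref{lem:identity} gives $q'/p'=q/p$ and $q'=z_jz_{j+1}e^{i\tau}/q$.
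\end{proof}

Applying the formula twice, we see that crossing side $jk$ and then side $kl$ has the effect
\begin{equation}\label{eq:square}
(X,\tau)\longmapsto(X+\theta_l-\theta_j,\ \tau).
\end{equation}
Here $l\neq j$, since a segment leaves a tile by a different side from the one it entered. Each of the six cases occurs on a parallelogram, where $X$ and $\tau-X$ range over two arcs. This is the polygon exchange transformation of \cite{BDFI}, with shifts $\pm2\alpha,\pm2\beta,\pm2\gamma$.

\subsection{The Arnoux-Yoccoz IET}

\begin{definition}[see \cite{A}]
Let $a$ be the real root of $a+a^2+a^3=1$, and cut $\R/\Z$, starting at $0$, into arcs of lengths $a,a^2,a^3$. The \emph{Arnoux-Yoccoz IET} exchanges the two halves of each arc and then adds $1/2$.
\end{definition}

\begin{theorem}\label{thm:ay}
If $\alpha_j=\pi(1-a^j)/2$ for $j=1,2,3$ and $\tau=\pi$, then $f^2$ is the Arnoux-Yoccoz IET in the coordinate $(X+\pi a)/2\pi$.
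\end{theorem}

\begin{proof}
Put $r_j=\pi-2\alpha_j$, so that $(r_1,r_2,r_3)=\pi(a,a^2,a^3)$. The arc $(\theta_j,\theta_{j+1})$ has length $r_j+r_{j+1}$, so the three arcs $(\theta_j-r_j,\theta_j+r_j)$ partition the circle, apart from endpoints.

Let $0<t<r_j$. The triangle is acute, so $2\alpha_j<\pi-t<2\alpha_j+2\alpha_k$ for $k\ne j$. Therefore
\begin{align*}
f(\theta_j+t)&=\theta_{j+1}+(\pi-t)\in(\theta_{j+2},\theta_j),\\
f(\theta_j-t)&=\theta_{j+2}-(\pi-t)\in(\theta_j,\theta_{j+1}).
\end{align*}
By \eqref{eq:square}, $f^2$ moves $\theta_j\pm t$ by $\pm2\alpha_j\equiv\pi\mp r_j$. So it exchanges the halves of each of the three arcs and then adds $\pi$.
\end{proof}

\section{Periodic trajectories and trees}

\subsection{Labeling the vertices}

Each vertex of the tiling is $m\cdot z$ for a unique $m\in\Z^3$ with $\Sigma m=1$. Give this vertex the \emph{label} $z^m$, a point of the unit circle.

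\begin{lemma}\label{lem:sides}
Consider a trajectory that avoids the vertices, with invariant $(P,Q)$ as in \eqref{eq:invariant}. In each tile that it crosses, the vertices on its right have labels in the open counterclockwise arc from $P$ to $Q$, and those on its left have labels in the other open arc.
\end{lemma}

\begin{proof}
The vertex $o+\ve z_j$ is on the right of the chord exactly when $z_j$ is in the counterclockwise arc from $p$ to $q$. In a positive tile the map $w\mapsto z^nw$, and in a negative tile the map $w\mapsto z^n/w$, takes $z_j$ to the label of this vertex, and takes this arc onto the counterclockwise arc from $P$ to $Q$.
\end{proof}

So we must understand the vertices whose labels lie in a given arc. We first treat the same question with the circle unrolled to a line.

\subsection{Finite components are trees}

Let $u_1,u_2,u_3$ be a basis of $\Z^3$, let $h\colon\Z^3\to\R$ be a homomorphism with all $h(u_j)\ge0$, and let $J$ be an interval. We call $h$ the \emph{height}. The associated \emph{slab graph} has vertex set $h^{-1}(J)$, and has a \emph{$u_j$-edge} $\{v,v+u_j\}$ whenever both points are vertices.

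\begin{lemma}\label{lem:slab}
Every finite component $K$ of a slab graph is a tree.
\end{lemma}

\begin{proof}
We induct on the number of vertices of $K$, for all slab graphs at once. Assume there are at least two. Shrink $J$ to $[s,t]$, where $s$ and $t$ are the extreme heights on $K$. Number the basis so that $\ell=h(u_1)$ is the least of the $h(u_j)$. Then $\ell>0$, since otherwise $K$ would contain a whole line $v+\Z u_1$.

\emph{Slide.} For $j=2,3$, replace each edge $\{v,v+u_j\}$ of $K$ by $\{v,v+u_j-u_1\}$. The new endpoint has height between $h(v)$ and $t-\ell$, so it is a vertex of $K$, joined to the old endpoint by a $u_1$-edge. The graph therefore stays connected, with the same vertices and the same number of edges.

\emph{Prune.} A vertex of height greater than $t-\ell$ now lies on just one edge, the $u_1$-edge going down from it. The lower end of that edge has height at most $t-\ell$. Delete all these leaves, with their edges. This leaves a connected graph $K'$ with fewer vertices than $K$, and with the same value of $\#\text{vertices}-\#\text{edges}$.

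We claim that $K'$ is a component of the slab graph with basis $u_1$, $u_2-u_1$, $u_3-u_1$ and interval $[s,t-\ell]$. It is a connected subgraph, so we need only check that it contains each edge that meets it. This is clear for $u_1$-edges. For an edge $\{v,v+u_j-u_1\}$, the point $v+u_j$ has height in $[s,t]$. So $v$, $v+u_j$, $v+u_j-u_1$ is a path in the original slab graph, hence in $K$, and our edge arose by sliding $\{v,v+u_j\}$.

By induction $K'$ is a tree. So the connected graph $K$ has one more vertex than it has edges, and is a tree.
\end{proof}

\begin{lemma}\label{lem:arc}
Let $I$ be an open arc of the unit circle of length less than $2\pi$. Let $G_I$ consist of the vertices of the tiling with labels in $I$ and all tiling edges between them. Every finite component $K$ of $G_I$ is a tree, and is a path if $\gamma\ge\pi/2$.
\end{lemma}

\begin{proof}
The edge vectors of the tiling are $\pm w_j$, where $w_j=z_{j+2}-z_{j+1}$. Adding $w_j$ to a vertex multiplies its label by $z_{j+2}/z_{j+1}=e^{2i\alpha_j}$. Fix a vertex $v_0$ of $K$, with label $\lambda$, and for $k\in\Z^3$ put
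\[
\phi(k)=v_0+\sum k_jw_j,\qquad h(k)=\sum 2\alpha_jk_j .
\]
Then $\phi(k)$ has label $\lambda e^{ih(k)}$. Let $J$ be the open interval containing $0$ that $t\mapsto\lambda e^{it}$ maps bijectively onto $I$. Let $\widetilde K$ be the component of $0$ in the slab graph of $e_1,e_2,e_3$, $h$ and $J$.

The map $\phi$ identifies only points that differ by a multiple of $(1,1,1)$, and $h(1,1,1)=2\pi>|J|$. So $\phi$ embeds $\widetilde K$ in $K$. Thus $\widetilde K$ is finite, and is a tree by Lemma \ref{lem:slab}. Finiteness also gives
\begin{equation}\label{eq:short}
|J|\le 2\alpha_j+2\alpha_l\qquad(j\ne l).
\end{equation}
Indeed, if $J$ were longer, then from every vertex of $\widetilde K$ one of the steps $+e_j$, $-e_l$ would stay in $\widetilde K$, and such steps would form an infinite path.

Now let $k\in\widetilde K$, and suppose that $\phi(k)\pm w_j$ has its label in $I$. Then $J$ contains either $h(k)\pm2\alpha_j$ or $h(k)\mp(2\pi-2\alpha_j)$. Since $J$ is open and $2\pi-2\alpha_j=2\alpha_{j+1}+2\alpha_{j+2}$, the second case contradicts \eqref{eq:short}. So every edge of $K$ at $\phi(k)$ comes from an edge of $\widetilde K$. As $K$ is connected, $\phi\colon\widetilde K\to K$ is an isomorphism.

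Finally, if $\gamma\ge\pi/2$, then $|J|\le2\alpha+2\beta\le2\gamma$, so there are no $e_3$-edges. By \eqref{eq:short}, at most one of $k+e_1$, $k-e_2$ is a vertex, and at most one of $k-e_1$, $k+e_2$. So all degrees are at most $2$, and the tree is a path.
\end{proof}

\subsection{A periodic trajectory encloses a tree}

\begin{theorem}\label{thm:tree}
The vertices and edges enclosed by a periodic trajectory form a tree. If the tiles are obtuse or right, this tree is a path.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:simple}, the trajectory $\delta$ bounds a Jordan domain $\Omega$, and each edge it crosses has exactly one end in $\Omega$. The domain is always on the right of $\delta$ or always on the left. So by Lemma \ref{lem:sides} there is an arc $I$ such that each crossed edge has the label of its inner end in $I$, and the label of its outer end outside $I$. In particular, $\delta$ crosses no edge of $G_I$.

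The inner ends of two consecutive crossed edges belong to one tile, so they are equal or adjacent in $G_I$. Hence all the inner ends lie in one component $K$ of $G_I$. This component does not meet $\delta$, so it lies in $\Omega$ and is finite. By Lemma \ref{lem:arc} it is a tree, and a path if $\gamma\ge\pi/2$.

It remains to see that nothing else is enclosed. Slide each crossing point of $\delta$ along its edge to the inner end, keeping the segments straight. This deforms $\delta$ into a closed walk in the tree $K$, which contracts to a point within $K$. The deformation meets no vertex outside $K$, so $\delta$ has winding number zero about every such vertex. Thus the enclosed vertices are those of $K$, and any edge between two of them is an edge of $K$.
\end{proof}

As observed in \cite{BDFI}, this determines the period.

\begin{corollary}
A periodic trajectory enclosing $N$ vertices crosses $4N+2$ edges in each period.
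\end{corollary}

\begin{proof}
The crossed edges are those with exactly one end in the tree. The tree has $N-1$ edges and every vertex of the tiling has degree $6$, so there are $6N-2(N-1)$ of them.
\end{proof}

\end{document}
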